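\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\VV}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\nb}{nb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Gaussian asymptotics for random polytopes in convex bodies
of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
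If the columns, or the rows, of a large matrix $B$ with comparable sides
are independent copies of an isotropic log-concave vector, the minimum
of $|Bx|$ over any subset of the unit ball is, to first order, the same
as for a Gaussian matrix.

It follows that the Donoho--Tanner phase transitions hold for random
polytopes in every convex body, and that the neighbourliness of such a
polytope is asymptotically independent of the body.
\end{abstract}

\section{Introduction}\label{S::intr}

Let $X$ be a random vector in $\RR^n$ with a log-concave density, for
instance a uniform point in a convex body. Assume that $X$ is isotropic:
it has mean zero and identity covariance. Let $A$ be the $n \times N$
matrix whose columns $X_1, \dots, X_N$ are independent copies of $X$.

We study the polytopes
\[ P = \conv \{X_1, \dots, X_N\} \, , \quad
   P^\pm = \conv \{\pm X_1, \dots, \pm X_N\} \]
when $N$ is proportional to $n$. Isotropy is only a normalisation here:
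the face structure of $P$ is invariant under affine maps, and that of
$P^\pm$ under linear ones.

For Gaussian $X$, the work of Vershik and Sporyshev \cite{VS}, Donoho
\cite{D} and Donoho and Tanner \cite{DT1} exhibits two thresholds for
$k/n$. Below the {\em weak} threshold most sets of $k$ points span a
face; below the {\em strong} one all of them do. The same thresholds
govern the recovery of sparse vectors by linear programming. Donoho and
Tanner \cite{DT2} observed the Gaussian transitions in experiments with
many other matrices, and posed the problem of determining the class of
matrices for which they hold.

Bayati, Lelarge and Montanari \cite{BLM} proved universality of the weak
threshold of $P^\pm$ for a class of matrices with independent entries.
Oymak and Tropp \cite{OT}, again for independent entries, studied the
restricted singular value
\[ s(B, T) = \inf_{x \in T} |Bx| \, , \quad
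   \emptyset \neq T \subset B_2^d \, , \]
of an $m \times d$ matrix $B$. They showed that it is universal for
convex $T$, and that Gordon's lower bound \cite{Go} persists for
general $T$.

For independent rows with dependent coordinates, Abbasi, Salehi and
Hassibi \cite{ASH} treat convex recovery programmes under regularity
assumptions. Montanari and Saeed \cite{MS} (see also Hu and Lu
\cite{HL}) treat optimisation over sets of directions in which all the
marginals of $X$ are nearly Gaussian. Universality is also known for
spectral quantities; see Chen and Lyu \cite{CL} for the largest singular
value in the log-concave case.

For polytopes in a general convex body, the closest result known to us
is due to Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}:
with high probability $P$ and $P^\pm$ are $k$-neighbourly for
$k = cn/\log^2(CN/n)$. This gives the right order when $N$ is
proportional to $n$, but does not locate either threshold.

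\medskip

We show that every log-concave measure belongs to the Gaussian class.
Throughout, $R > 1$ is fixed and $R^{-1} \leq N/n \leq R$. The constants
$c, C$ may depend on $R$, but never on $n$ or on the law of $X$. ``With
high probability'' means with probability tending to $1$ as
$n \to \infty$, uniformly in $N$ and in this law. We write $g$ for a
standard Gaussian vector and $G$ for a standard Gaussian $n \times N$
matrix. The pair $(B, \Gamma)$ stands for either $(A, G)$ or
$(A^T, G^T)$, and $m \times d$ is its size.

Here is the main result.

\begin{thm}\label{main}
There is a sequence $\epsilon_n \to 0$, depending only on $R$, such that
for every non-empty $T \subset B_2^d$
\[ \EE \, \bigl| s(B, T) - \EE \, s(\Gamma, T) \bigr|
   \leq \epsilon_n \sqrt{n} \, . \]
\end{thm}

The set $T$ need not be convex, and it may contain directions in which
$X$ is far from Gaussian.

To pass to exact intersections with the kernel, we use two notions.

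\begin{dfn}
The statistical dimension of a closed convex cone $\CC \subset \RR^d$ is
$\Delta(\CC) = \EE \operatorname{dist}^2(g, \CC^\circ)$, where
$\CC^\circ$ is the polar cone (see \cite{ALMT}).
\end{dfn}

\begin{dfn}
Let $D = \{ z \in \RR^N : \sum z_j = 0, \ |z|_\infty \leq N^{-1/2} \}$
if $B = A$, and $D = B_2^n$ if $B = A^T$. The cone $\CC$ is
$\epsilon$-thick if it contains $x_0 + \epsilon D$ for some
$x_0 \in B_2^d$.
\end{dfn}

\begin{thm}\label{cones}
Fix $\epsilon > 0$, and let $\CC \subset \RR^d$ be a closed convex cone.
\begin{enumerate}
\item If $\Delta(\CC) \leq (1 - \epsilon) m$, then
$\ker B \cap \CC = \{0\}$ with high probability.
\item If $\Delta(\CC) \geq (1 + \epsilon) m$ and $\CC$ is
$\epsilon$-thick, then $\ker B \cap \CC \neq \{0\}$ with high
probability.
\end{enumerate}
\end{thm}

The weak thresholds follow. For $0 < \kappa < 1$ put
\begin{align*}
\psi(\kappa) &= \min_{\tau \geq 0} \left\{ \kappa (1 + \tau^2)
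   + (1 - \kappa) \, \EE (g_1 - \tau)_+^2 \right\} , \\
\psi^\pm(\kappa) &= \min_{\tau \geq 0} \left\{ \kappa (1 + \tau^2)
   + (1 - \kappa) \, \EE (|g_1| - \tau)_+^2 \right\} .
\end{align*}

\begin{cor}\label{weak}
Let $n/N \to \alpha \in (0, 1)$ and $k/N \to \kappa \in (0, \alpha)$.
The probability that $X_1, \dots, X_k$ span a face of $P$ tends to $1$
if $\alpha > \psi(\kappa)$, and to $0$ if $\alpha < \psi(\kappa)$. The
same holds for $P^\pm$ with $\psi^\pm$ in place of $\psi$.

The probability that $P$ contains the barycentre of $X$ tends to $1$ if
$\alpha < 1/2$, and to $0$ if $\alpha > 1/2$.
\end{cor}

\begin{proof}[Proof of Corollary]
The points are almost surely in general position. By the standard
criteria (\cite{D,DT1}), $X_1, \dots, X_k$ span a face of $P$,
respectively of $P^\pm$, if and only if $\ker A$ meets the cone
\[ \Bigl\{ \sum_j x_j = 0, \ x_j \geq 0 \text{ for } j > k \Bigr\} ,
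   \quad \text{respectively} \quad
   \Bigl\{ \sum_{j \leq k} x_j + \sum_{j > k} |x_j| \leq 0 \Bigr\} , \]
only at the origin. Both cones are thick, with $\epsilon$ depending on
$\kappa$. For the first, take $x_0$ proportional to
$\mathbf{1} - (N/k) \mathbf{1}_{j \leq k}$; for the second, take
$x_0 = - k^{-1/2} \mathbf{1}_{j \leq k}$.

The squared distance from $g$ to the polar of the first cone equals
\[ \min_{\tau \in \RR} \Bigl\{ \sum_{j \leq k} (g_j - \tau)^2
   + \sum_{j > k} (g_j - \tau)_+^2 \Bigr\} . \]
For the second cone, restrict to $\tau \geq 0$ and put $|g_j|$ in the
last sum. By the law of large numbers and convexity in $\tau$, the ratio
$\Delta/N$ tends to $\psi(\kappa)$ and $\psi^\pm(\kappa)$ respectively
(in the first case the limiting minimiser is positive).

Finally, $0 \in P$ if and only if $\ker A$ meets the orthant $\RR_+^N$
outside the origin. The orthant is $1$-thick, and
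$\Delta(\RR_+^N) = N/2$.
\end{proof}

The second cone contains a Euclidean ball of radius $\sqrt{k/N}$ about
$x_0$. Hence the transition for $\ell_1$-recovery is also universal when
it is the {\em rows} of the measurement matrix that are log-concave.

Next we turn to the strong thresholds, for which the relevant sets $T$
are not convex. Let $\nb(P)$ be the largest $k$ such that any $k$ of the
points $X_j$ span a face of $P$. Define $\nb(P^\pm)$ in the same way,
using sets of $k$ points $\pm X_j$ with no antipodal pair. Denote by
$k(n, N)$ and $k^\pm(n, N)$ medians of these quantities for Gaussian $X$.

\begin{thm}\label{strong}
Suppose $N \geq (1 + R^{-1}) n$, and fix $\epsilon > 0$. With high
probability
\[ | \nb(P) - k(n, N) | \leq \epsilon n \, , \quad
   | \nb(P^\pm) - k^\pm(n, N) | \leq \epsilon n \, . \]
\end{thm}

In particular, the explicit lower bounds on neighbourliness from
\cite{D,DT1} hold in every convex body (centred at the origin, in the
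case of $P^\pm$). As far as we know, Theorem~\ref{strong}, and
Theorem~\ref{main} for general $T$, are new even for the cube.

\begin{rmk}
The proofs give no useful rate for $\epsilon_n$, and we do not evaluate
the Gaussian medians. We rely on the recent solution of the
Kannan--Lov\'asz--Simonovits conjecture, which is stated in
Section~\ref{S::aver}.
\end{rmk}

The first part of the argument parallels Sodin's work \cite{So} on marginals
of concentrated measures, which continues that of Sudakov \cite{Su} and
of Anttila, Ball and Perissinaki \cite{ABP}. There, concentration of the
Euclidean norm makes the average marginal Gaussian. Markov's inequality
then yields a sizeable set of good directions, and the triangle
inequality, together with concentration on the sphere, extends the
conclusion to most directions.

For us ``most'' is not enough, since a minimiser is selected from
exponentially many candidates. We therefore measure the failure of a
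direction to be Gaussian by a {\em seminorm}. Its average is estimated
in Section~\ref{S::aver}. In Section~\ref{S::ind}, Markov's inequality
and the triangle inequality give a description of {\em all} the
marginals, modulo polynomially many exceptional vectors. We prove
Theorem~\ref{main} in Sections \ref{S::rows} and \ref{S::cols}, and
Theorems \ref{cones} and \ref{strong} in Section~\ref{S::ex}. Four
technical lemmata are proved in Appendix~\ref{S::app}.

\section{Average directions}\label{S::aver}

We first state the results that we use. The symbol $|\cdot|$ denotes the
Euclidean norm of a vector, a matrix or a tensor.

\begin{thm*}[Bizeul -- Klartag -- Lehec \cite{BKL}; see also \cite{BK}]
There is a universal constant $C$ such that, for every isotropic
log-concave vector $Y$ in any dimension and every locally Lipschitz $f$,
\begin{equation}\label{kls}
\VV f(Y) \leq C \, \EE |\nabla f(Y)|^2 \, .
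\end{equation}
\end{thm*}

In particular, for any square matrix $M$,
\begin{equation}\label{quad}
\VV \la MY, Y \ra \leq C |M|^2 \, .
\end{equation}
The matrix $A$ is itself an isotropic log-concave vector, and $s(B, T)$
is a $1$-Lipschitz function of it. Thus $\VV s(B, T) \leq C$, and
Theorem~\ref{main} is a statement about expectations only.

\begin{prop*}[Bobkov -- Ledoux \cite{BL}]
Suppose the independent vectors $X_1, \dots, X_N$ satisfy (\ref{kls}).
If $f$ is $a$-Lipschitz in $(X_1, \dots, X_N)$ and $a'$-Lipschitz in
each $X_j$ separately, then
\begin{equation}\label{bl}
\PP \{ |f - \EE f| \geq t \}
   \leq 2 \exp \left( - c \min ( t^2/a^2, \, t/a' ) \right) .
\end{equation}
\end{prop*}

By (\ref{bl}), the marginals of $X$ have uniformly exponential tails,
and $\max_j \bigl| |X_j|/\sqrt{n} - 1 \bigr| \to 0$ in probability.
These are the hypotheses of the restricted isometry theorem of
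\cite{ALPT}, which we need in the following form.

\begin{prop*}[Adamczak -- Litvak -- Pajor -- Tomczak-Jaegermann]
For every $\eta > 0$ there is $\delta > 0$ such that, with high
probability, all $x \in B_2^N$ with at most $\delta N$ non-zero
coordinates satisfy
\begin{equation}\label{rip}
\bigl| |Ax| - \sqrt{n} \, |x| \bigr| \leq \eta \sqrt{n} \, .
\end{equation}
\end{prop*}

Splitting the columns into a bounded number of groups and using
(\ref{bl}), we get
\begin{equation}\label{norm}
\PP \{ \|A\|_\op > C \sqrt{n} + t \} \leq C e^{-ct} \, ,
\quad t \geq 0 \, .
\end{equation}

Now let $\Lambda(\xi) = \log \EE e^{\la X, \xi \ra}$, which is finite
near the origin, and let $\kappa_r = \nabla^r \Lambda(0)$ be the
cumulant tensors. For $i = 1, 2$, denote by $K_{r,i}$ the tensor
$\kappa_r$ written as a matrix of size $n^i \times n^{r-i}$.

\begin{lemma}\label{flatten}
$\|K_{r,1}\|_\op \leq C_r$ for $r \geq 2$, and
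$\|K_{r,2}\|_\op \leq C_r$ for $r \geq 3$. Consequently,
$|\kappa_r|^2 \leq C_r n$.
\end{lemma}

\begin{proof}
We use the Appell polynomials, as in \cite{BK}:
\[ a_r(x) = \nabla_\xi^r \, e^{\la x, \xi \ra - \Lambda(\xi)}
   \big|_{\xi = 0} \, . \]
For $r \geq 1$ we have $\EE a_r(X) = 0$. If $S$ is a symmetric tensor of
order $r$, then
$\partial_i \la a_r, S \ra = r \la a_{r-1}, S(e_i, \cdot) \ra$. By
(\ref{kls}) and induction on $r$,
\begin{equation}\label{appell}
\EE \la a_r(X), S \ra^2 \leq C_r |S|^2 \, .
\end{equation}

Differentiate $r \geq 1$ times at the origin the identities
\[ \nabla \Lambda = \EE \, X e^{\la X, \xi \ra - \Lambda} \, , \quad
   \nabla^2 \Lambda + \nabla \Lambda \otimes \nabla \Lambda
   = \EE \, (X \otimes X) e^{\la X, \xi \ra - \Lambda} \, . \]
The first gives
$\la \kappa_{r+1}, v \otimes S \ra = \EE \la X, v \ra \la a_r(X), S \ra$,
which is at most $C_r |v| |S|$ by (\ref{appell}). The second gives
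\begin{multline*}
\la \kappa_{r+2}, M \otimes S \ra
   = \operatorname{Cov} \bigl( \la MX, X \ra, \la a_r(X), S \ra \bigr) \\
   - \sum_{j=1}^{r-1} \binom{r}{j}
     \bigl\la M, (K_{j+1,1} \otimes K_{r-j+1,1}) S \bigr\ra \, ,
\end{multline*}
which is at most $C_r |M| |S|$ by (\ref{quad}), (\ref{appell}) and the
first bound. Since cumulants are symmetric, it suffices to test them on
symmetric $S$. The last assertion holds because $K_{r,1}$ has $n$ rows.
\end{proof}

Fix an integer $p \geq 3$. For $\theta \in \RR^n$, let $M_r(\theta)$ be
the tensor $\kappa_r(\theta, \cdot)$ written as an $n \times n^{r-2}$
matrix.

\begin{dfn}
The defects of order $p$ of the vector $\theta$ are
\[ [\theta] = \max_{3 \leq r \leq p} \|M_r(\theta)\|_\op \, , \quad
   \|\theta\| = \Bigl( \sum_{r=3}^p
      | M_r(\theta) M_r(\theta)^T |^2 \Bigr)^{1/4} . \]
\end{dfn}

These are the operator norm and the Schatten $4$-norm of a block
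diagonal matrix that is linear in $\theta$, so both are seminorms. By
Lemma~\ref{flatten}, $[\theta] \leq \|\theta\| \leq C_p |\theta|$. Also,
\begin{equation}\label{cum}
|\kappa_r(\theta, \xi_2, \dots, \xi_r)|
   \leq [\theta] \, |\xi_2| \cdots |\xi_r| \, ,
   \quad 3 \leq r \leq p \, .
\end{equation}
The uniform smoothness inequality for the Schatten $4$-norm (Ball,
Carlen and Lieb \cite{BCL}) yields
\begin{equation}\label{smooth}
\|\theta + w\|^2 + \|\theta - w\|^2 \leq 2 \|\theta\|^2 + 6 \|w\|^2 \, .
\end{equation}

The next proposition shows that an average vector of length $\sqrt{n}$
has defect much smaller than $\sqrt{n}$.

\begin{prop}\label{aver}
For $n \geq 2$, $\EE [g] \leq C_p \sqrt{\log n}$. Moreover,
$\EE \|Y\|^4 \leq C_p n$ for every isotropic log-concave $Y$ in $\RR^n$.
\end{prop}

\begin{proof}
Fix $r$ and write $M_i = M_r(e_i)$. By the symmetry of $\kappa_r$,
\[ \sum_i M_i M_i^T = K_{r,1} K_{r,1}^T \, , \quad
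   \sum_i M_i^T M_i = K_{r,2}^T K_{r,2} \, . \]
Both matrices have norm at most $C_r$. For matrices $M_i$ of size
$d_1 \times d_2$ one has
$\EE \| \sum g_i M_i \|_\op \leq \sqrt{2 v \log (d_1 + d_2)}$, where $v$
is the larger of these two norms (\cite[Theorem 4.1.1]{T}). This proves
the first estimate.

The $n \times n$ matrix
$M_r(Y) M_r(Y)^T = \sum_{i,k} Y_i Y_k M_i M_k^T$ has expectation
$K_{r,1} K_{r,1}^T$, whose squared Euclidean norm is at most $C_r n$.
Its entries are quadratic forms in $Y$. By (\ref{quad}), the sum of
their variances is at most
\[ C \sum_{i,k} |M_i M_k^T|^2 = C \, |K_{r,2} K_{r,2}^T|^2
   \leq C \, \|K_{r,2}\|_\op^2 \, |\kappa_r|^2 \leq C_r n \, . \qedhere \]
\end{proof}

\section{Individual directions}\label{S::ind}

A vector of small defect has a nearly Gaussian marginal. We show that
every vector acquires a small defect once a single component, taken from
a short list, is removed.

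\begin{prop}\label{cover}
For every $p$ and $\epsilon > 0$ there is a set
$\mathcal{E} \subset S^{n-1} \cup \{0\}$ of cardinality at most
$n^{C(p, \epsilon)}$ such that $B_2^n$ is covered by the sets
\[ \Theta_e = \bigl\{ \theta \in B_2^n : \
   [\theta - \la \theta, e \ra e] \leq \epsilon \bigr\} \, ,
   \quad e \in \mathcal{E} \, . \]
\end{prop}

\begin{proof}
The first step is Talagrand's proof of the dual Sudakov inequality (see
\cite{LT}). Let $t = 2 C_p \sqrt{\log n}$. By Markov's inequality and
Proposition~\ref{aver}, the symmetric set $U = \{ [\theta] \leq t \}$
has Gaussian measure at least $1/2$. Therefore $U + z$ has measure at
least $e^{-|z|^2/2}/2$.

Suppose $\theta_i \in B_2^n$ and $[\theta_i - \theta_j] > \epsilon$ for
$i \neq j$. By the triangle inequality the sets
$U + 2t\theta_i/\epsilon$ are disjoint, so there are at most
$2 \exp(2t^2/\epsilon^2)$ points $\theta_i$. Hence $B_2^n$ is a union of
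$n^{C(p, \epsilon)}$ convex compact sets of $[\cdot]$-diameter at most
$2\epsilon$.

Let $Q_0$ be one of these sets. As long as $Q_l \neq \emptyset$, let
$a_l$ be its point nearest to the origin, and put
\[ Q_{l+1} = \{ \theta \in Q_l : \
   \la \theta - a_l, a_l \ra \geq \epsilon^2 \} \, . \]
Then $|a_{l+1}|^2 \geq |a_l|^2 + 2\epsilon^2$, so the process stops
after at most $1 + \epsilon^{-2}$ steps.

Put $e = a_l/|a_l|$ if $|a_l| \geq \epsilon$, and $e = 0$ otherwise. For
$\theta \in Q_l \setminus Q_{l+1}$ we have
$0 \leq \la \theta - a_l, a_l \ra < \epsilon^2$. In both cases
$|\la \theta, e \ra e - a_l| \leq \epsilon$, and hence
$[\theta - \la \theta, e \ra e] \leq (2 + C_p) \epsilon$. It remains to
rescale $\epsilon$.
\end{proof}

To convert cumulant bounds into bounds on partition functions we need
two lemmata, proved in Appendix~\ref{S::app}. The second part of the
first one controls the tails.

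\begin{lemma}\label{moments}
Fix $\rho > 0$.
\begin{enumerate}
\item Let $f : \RR^k \to \RR$ be continuous and of polynomial growth,
and let $\eta > 0$. There exist $p$ and $\epsilon > 0$ with the
following property. Let $(W_0, W)$ and $(W_0', W')$ be centred
log-concave vectors in $\RR \times \RR^k$ whose coordinates have
variance at most $\rho^2$. Suppose their joint cumulants of order at
most $p$, in which the zeroth coordinate occurs at most once, differ by
at most $\epsilon$. Then
\[ |\EE f(W) - \EE f(W')| + |\EE W_0 f(W) - \EE W_0' f(W')|
   \leq \eta \, . \]
\item There exist $p$, $\epsilon > 0$ and $C_\rho$ such that
$\EE e^{8|W|} \leq C_\rho$ for every centred log-concave variable $W$
of variance at most $\rho^2$ whose cumulants of orders $3, \dots, p$ are
at most $\epsilon$ in modulus.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{sample}
Let $\nu$ be a probability measure on a finite set, and let $U(\omega)$
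be random variables such that
$\EE U(\omega)^2 + \EE e^{2U(\omega)} \leq C_1$ for all $\omega$. Let
$\omega_1, \dots, \omega_k$ be independent samples from $\nu$,
independent of $U$. Then
\[ \EE \, \Bigl| \log \int e^{U} d\nu
   - \log \frac{1}{k} \sum_{l \leq k} e^{U(\omega_l)} \Bigr|
   \to 0 \quad (k \to \infty) \, , \]
at a rate that depends only on $C_1$.
\end{lemma}

For $e \in S^{n-1} \cup \{0\}$ put
$X^e = \la X, e \ra e + g - \la g, e \ra e$, with $g$ independent of
$X$. This vector is isotropic and log-concave. All the measures $\nu$
below are finitely supported probability measures.

\begin{prop}\label{replace} \hfill
\begin{enumerate}
\item Given $\beta, \eta > 0$, there exist $p$ and $\epsilon > 0$ such
that for every $e$ and every measure $\nu$ on $\Theta_e$
\[ \Bigl| \EE \log \int e^{-\beta \la X, \theta \ra^2} d\nu
   - \EE \log \int e^{-\beta \la X^e, \theta \ra^2} d\nu \Bigr|
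   \leq \eta \, . \]
\item Given $\rho$, there exist $C_\rho, \lambda_\rho > 0$ as follows.
For every $\eta > 0$ one can find $p$ and $\epsilon > 0$ such that
\[ \Bigl| \EE \log \int e^{\la X, \theta + \lambda u \ra} d\nu
   - \EE \log \int e^{\la g, \theta + \lambda u \ra} d\nu \Bigr|
   \leq C_\rho \lambda^2 + \eta \]
whenever $0 \leq \lambda \leq \lambda_\rho$ and $\nu$ is a measure on
pairs $(\theta, u)$ with $|\theta|, |u| \leq \rho$ and
$[\theta] \leq \epsilon$.
\end{enumerate}
\end{prop}

Note that in the second part nothing is assumed about the defect of $u$.

\begin{proof}
1. By Lemma~\ref{sample} we may assume that $\nu$ is the empirical
measure of $k$ points $\theta_1, \dots, \theta_k$, where $k$ depends
only on $\beta$ and $\eta$. The vectors $(\la X, \theta_l \ra)_l$ and
$(\la X^e, \theta_l \ra)_l$ have the same covariance. A joint cumulant
of order $r \geq 3$ of the second is obtained from that of the first by
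replacing each argument $\theta_l$ of $\kappa_r$ with
$\la \theta_l, e \ra e$. For $r \leq p$ this changes it by at most
$r\epsilon$, by (\ref{cum}). Now apply Lemma~\ref{moments}.

\smallskip

2. Put $U = \la X, \theta + \lambda u \ra$. If $p$ is large and
$\epsilon$ is small in terms of $\rho$, then
$\EE e^{8 |\la X, \theta \ra|} \leq C_\rho$ by (\ref{cum}) and
Lemma~\ref{moments}. If $\lambda_\rho$ is small, then
$\EE e^{8 \lambda |\la X, u \ra|} \leq C$. Hence
$\EE e^{4|U|} \leq C_\rho$, with a constant that does not change when
$p$ is increased or $\epsilon$ is decreased.

Let $\varphi_X(\lambda) = \EE \log \int e^U d\nu$. By the inequalities
of Cauchy--Schwarz and Jensen,
\begin{align*}
0 \leq \varphi_X''(\lambda)
   &\leq \EE \, \frac{\int \la X, u \ra^2 e^U d\nu}{\int e^U d\nu} \\
   &\leq \Bigl( \int \EE e^{-2U} d\nu
      \int \EE \la X, u \ra^4 e^{2U} d\nu \Bigr)^{1/2} \leq C_\rho \, .
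\end{align*}
This holds for every admissible $\nu$, and also for $g$ in place of $X$.

By Lemma~\ref{sample} we may again assume, at the cost of $\eta/2$, that
$\nu$ is the empirical measure of $k = k(\rho, \eta)$ pairs
$(\theta_l, u_l)$. Writing $W_l = \la X, \theta_l \ra$, we have
\[ \varphi_X(0) = \EE \log \frac{1}{k} \sum_l e^{W_l} \, , \quad
   \varphi_X'(0) = \sum_l \EE \, \la X, u_l \ra \,
      \frac{e^{W_l}}{\sum_i e^{W_i}} \, . \]
Apply Lemma~\ref{moments} with $W_0 = \la X, u_l \ra$. Each relevant
cumulant of order $r \geq 3$ has some $\theta_i$ among its arguments, so
it is at most $\epsilon \rho^{r-1}$ in modulus. Thus, for suitable $p$
and $\epsilon$, the numbers $\varphi_X(0)$ and $\varphi_X'(0)$ are as
close as we wish to $\varphi_g(0)$ and $\varphi_g'(0)$. Taylor's formula
concludes the proof.
\end{proof}

\section{Independent rows}\label{S::rows}

Here and in the next section we replace the vectors $X_j$ one at a time
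in a partition function. This is Lindeberg's method, in the form used by
Chatterjee \cite{Ch} and by Korada and Montanari \cite{KM}.

\begin{proof}[Proof of Theorem \ref{main} for $B = A^T$]
Fix $0 < \eta < 1$. By (\ref{norm}), replacing $T$ with an $\eta$-net
changes the expectations by at most $C\eta\sqrt{n}$. So we assume that
$T$ has at most $(3/\eta)^n$ points. Let
$\beta = \eta^{-2} \log(3/\eta)$. Take $p$ and $\epsilon$ from the first
part of Proposition~\ref{replace}, and $\mathcal{E}$ from
Proposition~\ref{cover}.

Consider a non-empty piece $T_e = T \cap \Theta_e$, and let $\pi$ be the
uniform probability measure on it. Then
\[ s(A^T, T_e)^2 \leq - \frac{1}{\beta} \log \int
   e^{-\beta \sum_j \la X_j, \theta \ra^2} d\pi(\theta)
   \leq s(A^T, T_e)^2 + \eta^2 n \, . \]
Replace the columns $X_j$ successively by independent copies of $X^e$,
and call the resulting matrix $A_e$. At each step, condition on the
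other $N - 1$ columns and apply Proposition~\ref{replace} to the Gibbs
measure that they define. The expectation of the middle term changes in
total by at most $N\eta/\beta \leq C \eta^2 n$. As the variances of the
restricted singular values are bounded, for large $n$ we get
\[ | \EE s(A^T, T_e) - \EE s(A_e^T, T_e) | \leq C \eta \sqrt{n} \, . \]

If $e = 0$, then $A_e$ is Gaussian. Otherwise we may write
\[ A_e^T \theta = \la \theta, e \ra A^T e
   + G^T (\theta - \la \theta, e \ra e) \, . \]
The restriction of $G^T$ to $e^\perp$ is independent of $A^T e$ and of
$G^T e$, and its law is invariant under rotations of $\RR^N$. Hence
there is a $1$-Lipschitz function $f$ such that
\[ \EE s(A_e^T, T_e) = \EE f(|A^T e|) \, , \quad
   \EE s(G^T, T_e) = \EE f(|G^T e|) \, . \]
Both $|A^T e|$ and $|G^T e|$ are within $C$ of $\sqrt{N}$ in $L_1$, by
(\ref{quad}). So these two expectations differ by at most $C$.

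Finally, $s(A^T, T) = \min_e s(A^T, T_e)$. By (\ref{bl}),
\[ \EE \max_e | s(A^T, T_e) - \EE s(A^T, T_e) |
   \leq C(p, \epsilon) \log n \, , \]
and likewise for $G$. Therefore
$|\EE s(A^T, T) - \EE s(G^T, T)| \leq C \eta \sqrt{n}$ for
$n \geq n_0(\eta)$.
\end{proof}

\section{Independent columns}\label{S::cols}

We begin with the idea of the proof. When a column $X_j$ is inserted in
$|Ax|^2/2$, it acts through its marginal in the direction of the
residual $Ax$, and we know nothing about the defect of this direction.
So we replace $|\cdot|^2/2$ with a smaller function $H_0$ whose gradient
always has small defect. For $H_0$, Lindeberg's method applies.

We must then show that the replacement costs little. For $G$ this
follows by integration by parts. For $A$ we restore a fraction $\lambda$
of the difference between the two functions. Lindeberg's method now has
an error of order $\lambda^2$, which is negligible in comparison with
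$\lambda$, and concavity in $\lambda$ carries the estimate to
$\lambda = 1$.

We first treat sets of flat vectors.

\begin{prop}\label{flat}
Given $h \geq 1$ and $\eta > 0$, there exist $p$, $\gamma > 0$ and $n_0$
with the following property. Suppose that $n \geq n_0$, that
$T \subset B_2^N$ is non-empty with $|x|_\infty \leq h/\sqrt{N}$ on $T$,
and that $b \in \RR^n$ satisfies $|b| \leq 2\sqrt{n}$ and
$\|b\| \leq \gamma \sqrt{n}$. Then
\[ \Bigl| \EE \inf_{x \in T} |b + Ax| - \EE \inf_{x \in T} |b + Gx|
   \Bigr| \leq \eta \sqrt{n} \, . \]
\end{prop}

\begin{proof}
It suffices to prove the bound $C\eta\sqrt{n}$ for $\eta < 1$. As
before, we assume that $T$ has at most $(3/\eta)^N$ points. Let $\pi$ be
uniform on $T$ and $\beta = \eta^{-2} \log(3/\eta)$.

For $p$ and $L > 0$ to be chosen, define
\[ V(v) = \min_{\theta \in \RR^n} \Bigl\{ \frac{1}{2} |v - \theta|^2
   + \frac{L}{2} \|\theta\|^2 \Bigr\} . \]
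Let $\theta = \theta(v)$ be the minimiser, and $u = u(v) = v - \theta$.
The function $V$ is a Moreau envelope: it is convex, and its gradient is
the $1$-Lipschitz map $u$. It is also homogeneous of degree $2$. The
vector $u$ is a subgradient of $L\|\cdot\|^2/2$ at $\theta$, so
\begin{equation}\label{subgrad}
\la u, \theta \ra = L \|\theta\|^2 \, , \quad
|\la u, w \ra| \leq L \|\theta\| \, \|w\| \quad (w \in \RR^n) \, .
\end{equation}
Hence $|v|^2 = |\theta|^2 + |u|^2 + 2L\|\theta\|^2$, and
\begin{equation}\label{sizes}
|\theta|, \, |u| \leq |v| \, , \quad \|\theta\| \leq |v|/\sqrt{L} \, .
\end{equation}
Using $\theta \pm w$ as competitors at the points $v \pm w$, we see from
(\ref{smooth}) that $V(v + w) + V(v - w) - 2V(v) \leq 3L\|w\|^2$. By
convexity,
\begin{equation}\label{taylor}
0 \leq V(v + w) - V(v) - \la u(v), w \ra \leq 3L \|w\|^2 \, .
\end{equation}

For $0 \leq \lambda \leq 1$ put
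\begin{gather*}
H_\lambda(v) = |v|^2/2 - (1 - \lambda) V(v) \, , \quad
   \text{so that } \nabla H_\lambda = \theta + \lambda u \, ; \\
F_A(\lambda) = - \frac{1}{\beta} \, \EE \log \int
   e^{-\beta H_\lambda(b + Ax)} \, d\pi(x) \, .
\end{gather*}
The functions $F_A$ and $F_G$ are non-decreasing and concave. The number
$F_A(1)$ is within $\eta^2 N$ of $\frac{1}{2} \EE \inf_T |b + Ax|^2$,
and the infimum of $|b + Ax|$ has bounded variance; the same holds for
$G$. So it is enough to show that
\begin{equation}\label{goal}
|F_A(1) - F_G(1)| \leq \eta^2 n \, .
\end{equation}
We fix a small $\lambda_1 > 0$, then choose $p$ and $L$, then $\gamma$,
and finally $n_0$.

\paragraph{Step 1: small $\lambda$.}
Let $\lambda \leq \lambda_1$. Denote by $A_j$ the matrix with columns
$X_1, \dots, X_{j-1}, 0, G_{j+1}, \dots, G_N$, and write
$v = b + A_j x$. If $Y \in \{X_j, G_j\}$ is inserted as the $j$-th
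column, then by (\ref{taylor})
\[ H_\lambda(v + x_j Y) = H_\lambda(v) + \frac{n x_j^2}{2}
   + x_j \la Y, \theta(v) + \lambda u(v) \ra + r \, , \]
where
\[ |r| \leq \frac{h^2}{N} \Bigl( \bigl| |Y|^2 - n \bigr|
   + 3L \|Y\|^2 \Bigr) . \]
This bound does not depend on $x$. By (\ref{quad}) and
Proposition~\ref{aver}, its expectation is at most
$C_p h^2 (1 + L)/\sqrt{n}$.

By (\ref{norm}), outside an event of probability $Ce^{-c\sqrt{n}}$ that
depends only on $A_j$, we have $|v| \leq C\sqrt{n}$ for all $x \in T$.
The exceptional event contributes $o(1)$ to the expected change of the
logarithm, because
$|H_\lambda(v + x_j Y) - H_\lambda(v)| \leq 2|Y|(|v| + |Y|)$.

Outside this event, (\ref{sizes}) shows that the vectors
$-\beta x_j \theta(v)$ and $-\beta x_j u(v)$ have length at most
$\rho = C \beta h$, and that the first has defect at most
$\rho/\sqrt{L}$. Condition on $A_j$, and let $\nu$ be the law of this
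pair of vectors under the probability measure proportional to
$\exp \{ -\beta H_\lambda(v) - \beta n x_j^2/2 \} \, d\pi(x)$.

We require $\lambda_1 \leq \lambda_\rho$. Apply the second part of
Proposition~\ref{replace} with $\lambda_1^2$ in place of $\eta$. This
determines $p$ and $\epsilon$, and we put $L = (\rho/\epsilon)^2$.
Summing over $j$, we obtain for large $n$
\begin{equation}\label{step1}
|F_A(\lambda) - F_G(\lambda)| \leq C' \lambda_1^2 n \, ,
   \quad 0 \leq \lambda \leq \lambda_1 \, ,
\end{equation}
where $C'$ depends on $h$ and $\eta$, but not on $\lambda_1$.

\paragraph{Step 2: the Gaussian matrix.}
Given $G$, let $x$ and $x'$ be independent samples from the probability
measure proportional to $e^{-\beta H_0(b + Gx)} d\pi(x)$. Write
$v = b + Gx$ and $v' = b + Gx'$. By concavity and Euler's identity,
\[ 2 \bigl( F_G(1) - F_G(0) \bigr) \leq 2 F_G'(0) = 2 \, \EE V(v)
   = \EE \la u(v), b \ra + \EE \la u(v), Gx \ra \, . \]
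By (\ref{subgrad}) and (\ref{sizes}), the first term is at most
$\sqrt{L} \, \|b\| \, \EE |v| \leq C \sqrt{L} \, \gamma n$. Gaussian
integration by parts turns the second into
\[ \EE \, |x|^2 \operatorname{div} u(v)
   - \beta \, \EE \, |x|^2 \la u(v), \theta(v) \ra
   + \beta \, \EE \, \la x, x' \ra \la u(v), \theta(v') \ra \, . \]
By (\ref{subgrad}), the last two terms together are at most
\[ \beta L \, \EE \Bigl( |x| \, \|\theta(v)\| \cdot |x'| \,
   \|\theta(v')\| - |x|^2 \|\theta(v)\|^2 \Bigr) \leq 0 \, . \]
By (\ref{taylor}), $\la \nabla^2 V \, w, w \ra \leq 6L\|w\|^2$ for all
$w$, almost everywhere. Taking $w = g$ and averaging gives
$\operatorname{div} u \leq 6L \, \EE \|g\|^2 \leq C_p L \sqrt{n}$. Thus,
for small $\gamma$ and large $n$,
\begin{equation}\label{step2}
0 \leq F_G(1) - F_G(0) \leq \lambda_1^2 n \, .
\end{equation}

\paragraph{Step 3: conclusion.}
From (\ref{step1}) and (\ref{step2}) we get
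$F_A(\lambda_1) - F_A(0) \leq (2C' + 1) \lambda_1^2 n$. By concavity,
\[ 0 \leq F_A(1) - F_A(0) \leq (2C' + 1) \lambda_1 n \, . \]
Together with (\ref{step1}) at $\lambda = 0$ and (\ref{step2}), this
gives $|F_A(1) - F_G(1)| \leq (3C' + 2) \lambda_1 n$. For small
$\lambda_1$ we obtain (\ref{goal}).
\end{proof}

The large coordinates of $x$ will be absorbed in the vector $b$; a
similar splitting is used in \cite{OT}. The following lemma, proved in
Appendix~\ref{S::app}, shows that $b$ then has small defect.

\begin{lemma}\label{sparse}
Given $p$ and $\gamma > 0$, there is $\delta > 0$ such that, with high
probability, $\|Ay\| \leq \gamma \sqrt{n}$ for all $y \in B_2^N$ with at
most $\delta N$ non-zero coordinates.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} for $B = A$]
Fix $0 < \eta < 1$ and let $q = \lceil \eta^{-2} \rceil$. We define
levels $1 = h_1 < h_2 < \dots < h_{q+1}$ recursively. Given $h_i$, take
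$p_i$ and $\gamma_i$ from Proposition~\ref{flat}. Then choose
$\delta_i = h_{i+1}^{-2}$ so small that (\ref{rip}) holds, that
Lemma~\ref{sparse} holds for $p_i$ and $\gamma_i$, and that
\begin{equation}\label{entropy}
\bigl( 3e/(\delta_i \eta) \bigr)^{\delta_i N}
   \leq \exp \bigl( c_0 \eta^2 n / (2 h_i) \bigr) \, ,
\end{equation}
where $c_0$ is the constant in (\ref{dev}) below. The levels depend only
on $\eta$ and $R$.

For each $x \in T$ there is $i \leq q$ such that the coordinates with
$h_i < \sqrt{N} |x_j| \leq h_{i+1}$ form a vector of length at most
$\eta$. Replace these coordinates with zeros. The coordinates with
$\sqrt{N} |x_j| > h_{i+1}$ occupy a set $J$ of at most $\delta_i N$
places. Replace the vector that they form with the nearest point $y$ of
a fixed $\eta$-net in the unit ball of $\RR^J$.

We obtain a set at Hausdorff distance at most $2\eta$ from $T$, of the
form
\[ T' = \bigcup_{\tau = (i, J, y)} (y + T_\tau) \, . \]
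Here each $T_\tau \subset B_2^N$ is non-empty and consists of vectors
$z$ that vanish on $J$ and satisfy $|z|_\infty \leq h_i/\sqrt{N}$. For
given $i$, the number of triples $\tau$ is at most the left side of
(\ref{entropy}).

By rotation invariance,
$\EE \inf_{z \in T_\tau} |b + Gz| = f_\tau(|b|)$ for a $1$-Lipschitz
function $f_\tau$. Let $\Omega_\tau$ be the event that $b = Ay$
satisfies $\bigl| |b| - \sqrt{n}|y| \bigr| \leq \eta\sqrt{n}$ and
$\|b\| \leq \gamma_i \sqrt{n}$, the defect being of order $p_i$. This
event depends only on the columns in $J$. With high probability all the
events $\Omega_\tau$ occur.

Condition on the columns in $J$, and suppose $\Omega_\tau$ occurs. By
Proposition~\ref{flat}, the conditional mean of
$s_\tau = \inf_{z \in T_\tau} |Ay + Az|$ is within $2\eta\sqrt{n}$ of
$f_\tau(\sqrt{n}|y|)$. Apply (\ref{bl}) to the remaining columns, with
$a = 1$ and $a' = h_i/\sqrt{N}$:
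\begin{equation}\label{dev}
\PP \bigl( \Omega_\tau \cap
   \{ |s_\tau - f_\tau(\sqrt{n}|y|)| > 3\eta\sqrt{n} \} \bigr)
   \leq 2 \exp ( - c_0 \eta^2 n / h_i ) \, .
\end{equation}
Sum over $\tau$ using (\ref{entropy}), and return from $T'$ to $T$ using
(\ref{norm}). With high probability
\[ \Bigl| s(A, T) - \min_\tau f_\tau(\sqrt{n}|y|) \Bigr|
   \leq C \eta \sqrt{n} \, . \]
The minimum does not depend on the law of $X$, and the same estimate
holds for $G$. Since the variances are bounded, the theorem follows.
\end{proof}

\section{Cones and polytopes}\label{S::ex}

Theorem~\ref{main} produces approximate solutions of $Bx = 0$. To
correct them we use the next lemma, which is proved in
Appendix~\ref{S::app}. Its first part is of the ``no-gaps'' type studied
by Rudelson and Vershynin \cite{RV}; its second part is a version of
Kashin's theorem.

\begin{lemma}\label{invert}
For every $\epsilon > 0$ there is $t > 0$ such that the following hold
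with high probability.
\begin{enumerate}
\item $|Ax| \geq t\sqrt{n} \, |x|$ for every $x$ with at most
$n - \epsilon N$ non-zero coordinates.
\item For every set $I$ of at least $n + \epsilon N$ indices, every
$v \in \RR^n$ and every $a \in \RR$, there is $z$ supported in $I$ such
that
\[ Az = v \, , \quad \sum_j z_j = a \, , \quad
   |z|_\infty \leq \frac{|v| + |a|}{tN} \, . \]
\end{enumerate}
\end{lemma}

\subsection{Convex cones}

Put $w(\CC) = \EE \sup \{ \la g, x \ra : x \in \CC \cap B_2^d \}$. The
supremum equals the distance from $g$ to $\CC^\circ$, so
$w(\CC)^2 \leq \Delta(\CC) \leq w(\CC)^2 + 1$. We need two facts about
Gaussian matrices.

\begin{thm*}[Gordon \cite{Go}; Amelunxen -- Lotz -- McCoy -- Tropp
\cite{ALMT}]
For a closed convex cone $\CC \neq \{0\}$ in $\RR^d$,
\[ \EE \, s(\Gamma, \CC \cap S^{d-1}) \geq \sqrt{m - 1} - w(\CC) \, . \]
If $\Delta(\CC) \geq m + a\sqrt{d}$ with $a > 0$, then
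$\PP \{ \ker \Gamma \cap \CC = \{0\} \} \leq 4 e^{-a^2/8}$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{cones}]
The first statement follows from Gordon's inequality and
Theorem~\ref{main}.

For the second, let $0 < \eta < 1$ and
\[ \CC' = \{ x : \ x + \tfrac{1}{2} \epsilon \eta |x| D \subset \CC \}
   \, . \]
This is a closed convex cone, since $D$ is convex and symmetric. It
contains $x + \eta x_0$ for every $x \in \CC \cap B_2^d$, so
$w(\CC') \geq w(\CC)/(1 + \eta)$. If $\eta$ is small in terms of
$\epsilon$ and $n$ is large, then
$\Delta(\CC') \geq (1 + \epsilon/2) m$. Hence
$s(\Gamma, \CC' \cap S^{d-1}) = 0$ with high probability.

By Theorem~\ref{main}, applied to both $\Gamma$ and $B$, with high
probability there is a unit vector $x \in \CC'$ with
$|Bx| = o(\sqrt{n})$. Also $d \geq \Delta(\CC) \geq (1 + \epsilon) m$.
Therefore $B(D)$ contains a ball of radius $c(\epsilon)\sqrt{n}$ about
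the origin: this follows from the second part of Lemma~\ref{invert} if
$B = A$, and from the first part, by duality, if $B = A^T$. So
$Bx = Bz$ for some $z \in o(1) D$, and $x - z$ is a non-zero element of
$\ker B \cap \CC$.
\end{proof}

\subsection{Neighbourly polytopes}

Let $\sigma_k(x)$ be the sum of the $N - k$ smallest numbers $|x_j|$.
Put
\begin{align*}
S_k &= \Bigl\{ x \in S^{N-1} : \ \sum_j x_j = 0, \
   x_j < 0 \text{ for at most $k$ indices } j \Bigr\} , \\
S_k^\pm &= \bigl\{ x \in S^{N-1} : \ \sigma_k(x) \leq |x|_1/2 \bigr\} .
\end{align*}
The criteria used for Corollary~\ref{weak} show that $\nb(P) < k$ if and
only if $\ker A$ meets $S_k$, and that $\nb(P^\pm) < k$ if and only if
$\ker A$ meets $S_k^\pm$.

\begin{prop}\label{robust}
Suppose $N \geq (1 + R^{-1}) n$. For every small $\epsilon > 0$ there is
$\eta > 0$ such that, with high probability, for all $k$
\begin{align*}
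s(A, S_k) \leq \eta\sqrt{n} \quad &\Longrightarrow \quad
   \nb(P) < k + 3\epsilon N \, , \\
s(A, S_k^\pm) \leq \eta\sqrt{n} \quad &\Longrightarrow \quad
   \nb(P^\pm) < k + 3\epsilon N \, .
\end{align*}
\end{prop}

\begin{proof}
We may assume that $\epsilon N \leq \min(n/2, N - n)$, that
$\|A\|_\op \leq C\sqrt{n}$, and that the conclusions of
Lemma~\ref{invert} hold. Below, the constants $c_1, C_1, C_2$ depend on
$\epsilon$ but not on $\eta$.

Let $x$ be a unit vector with $|Ax| \leq \eta\sqrt{n}$. Put
$Z = \{ j : |x_j| \leq c_1/\sqrt{N} \}$. Deleting the coordinates in $Z$
moves $x$ by at most $c_1$. If $c_1$ and $\eta$ are small, the first
part of Lemma~\ref{invert} therefore gives
\begin{equation}\label{nogaps}
N - |Z| > n - \epsilon N \, .
\end{equation}
By the second part, there is $z$ with $Az = Ax$, $\sum z_j = 0$ and
$|z|_\infty \leq C_1 \eta/\sqrt{N}$.

Suppose $x \in S_k^\pm$, and let $k' = k + \lceil \epsilon N \rceil$; we
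may assume $k' \leq N$. Then
\[ \sigma_{k'}(x) \leq (1 - \epsilon) \, \sigma_k(x)
   \leq (1 - \epsilon) \, |x|_1/2 \, . \]
By (\ref{nogaps}), $|x|_1 \geq c \, c_1 \sqrt{N}$, whereas
$|z|_1 \leq C_1 \eta \sqrt{N}$. For small $\eta$, the non-zero vector
$x - z \in \ker A$ thus satisfies
$\sigma_{k'}(x - z) \leq |x - z|_1/2$. Hence $\nb(P^\pm) < k'$.

Now suppose $x \in S_k$. Here the coordinates in $Z$ must first be moved
away from zero. By (\ref{nogaps}), we can remove at most
$\lceil 2\epsilon N \rceil$ indices from $Z$ and obtain a set $Z'$ whose
complement has at least $n + \epsilon N$ elements. Apply the second part
of Lemma~\ref{invert} to this complement. It extends
$N^{-1/2} \mathbf{1}_{Z'}$ to a vector $y$ such that
\[ Ay = 0 \, , \quad \sum_j y_j = 0 \, , \quad
   y_j = N^{-1/2} \ (j \in Z') \, , \quad
   |y|_\infty \leq C_2/\sqrt{N} \, , \]
where $C_2 \geq 1$. Consider
\[ x' = x + \frac{c_1}{2C_2} \, y - z \, . \]
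Then $Ax' = 0$ and $\sum x_j' = 0$. Let $C_1 \eta < c_1/(2C_2)$. For
$j \notin Z$, the coordinate $x_j'$ has the sign of $x_j$; in particular
$x' \neq 0$. For $j \in Z'$, we have $x_j' > x_j$. So $x'$ has at most
$k + \lceil 2\epsilon N \rceil$ negative coordinates, and
$\nb(P) < k + 3\epsilon N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Consider two sequences of log-concave matrices $A$ and $A'$ of the same
sizes, with polytopes $P$ and $P'$. Suppose that
$\PP \{ \nb(P) < k \}$ stays bounded away from zero, where $k$ depends
on $n$. Then $s(A, S_k) = 0$ with probability bounded away from zero, so
$\EE s(G, S_k) = o(\sqrt{n})$ by Theorem~\ref{main}. By the same
theorem, $s(A', S_k) = o(\sqrt{n})$ in probability.
Proposition~\ref{robust} now shows that $\nb(P') < k + \epsilon n$ with
high probability, for any fixed $\epsilon > 0$.

Take $A$ Gaussian and $k = \lfloor k(n, N) \rfloor + 1$; this gives the
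upper bound in the theorem. If the lower bound failed along some
sequence, then, taking $A'$ Gaussian, we would find that the Gaussian
neighbourliness is below its median with high probability. This is
impossible.

The proof for $P^\pm$ is the same.
\end{proof}

\appendix

\section{Proofs of technical lemmata}\label{S::app}

\begin{proof}[Proof of Lemma \ref{moments}]
1. Suppose the statement fails. Take a sequence of counterexamples with
$p \to \infty$ and $\epsilon \to 0$. All the coordinates satisfy
$\PP \{ |W_l| > t \} \leq C e^{-ct/\rho}$. So, along a subsequence, both
vectors converge in law, together with the expectations of continuous
functions of polynomial growth.

In the limit, $\EE Q(W) = \EE Q(W')$ and
$\EE W_0 Q(W) = \EE W_0' Q(W')$ for every polynomial $Q$, since these
moments are expressed through the cumulants in the hypothesis. A signed
measure whose variation has an exponential moment is determined by its
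moments. Hence both identities hold with $f$ in place of $Q$, a
contradiction.

2. Choose $a = a(\rho) > 1$ such that
$\PP \{ \rho g_1 \geq a - 1 \} \leq e^{-10a - 1}/2$. Apply the first
part to $W$, to a Gaussian variable of the same variance, and to a
continuous $f$ with
$\mathbf{1}_{[a, \infty)} \leq f \leq \mathbf{1}_{[a - 1, \infty)}$. For
suitable $p$ and $\epsilon$ we get
$\PP \{ W \geq a \} \leq e^{-10a - 1}$.

The function $t \mapsto \PP \{ W \geq t \}$ is log-concave, and it is at
least $1/e$ at the origin by Gr\"unbaum's inequality. Therefore
$\PP \{ W \geq t \} \leq e^{-10t}$ for $t \geq a$. The same holds for
$-W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sample}]
Denote the integral by $Z$ and the empirical average by $Z_k$. Then
$\EE (Z - Z_k)^2 \leq C_1/k$. Since $\int U d\nu \leq \log Z \leq Z$, we
have $\EE \log^2 Z \leq C_1$, and likewise for $Z_k$. The event
$\min(Z, Z_k) < e^{-a}$ has probability at most $2C_1/a^2$, and outside
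it $|\log Z - \log Z_k| \leq e^a |Z - Z_k|$. Thus
\[ \EE |\log Z - \log Z_k| \leq e^a \sqrt{C_1/k} + 3C_1/a \, . \]
Take $a = \frac{1}{4} \log k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Let $\Sigma_k$ be the set of vectors with at most $k$ non-zero
coordinates, all equal to $\pm k^{-1/2}$. It has at most $(2eN/k)^k$
elements. For $0 \neq x \in \Sigma_k$, the vector $Ax/|x|$ is isotropic
and log-concave, so $\EE \|Ax\| \leq C_p n^{1/4}$ by
Proposition~\ref{aver}.

Apply (\ref{bl}) to $\|Ax\|$ with $a = C_p$, $a' = C_p/\sqrt{k}$ and
$t = n^{1/4} + C_p' \sqrt{k} \log(eN/k)$. If $C_p'$ is large, a union
bound shows that with high probability
\[ \|Ax\| \leq C_p'' \bigl( n^{1/4} + \sqrt{k} \log(eN/k) \bigr)
   \quad \text{for all $k \leq N$ and $x \in \conv \Sigma_k$.} \]

Order the coordinates of $y$ by decreasing modulus. For
$k = 1, 2, 4, \dots$, those of ranks $k, \dots, 2k - 1$ form a vector in
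$\conv \Sigma_k$, which vanishes if $k > \delta N$. Summing over these
blocks,
\[ \|Ay\| \leq C C_p'' \bigl( n^{1/4} \log N
   + \sqrt{\delta N} \log(e/\delta) \bigr) \, . \]
This is at most $\gamma \sqrt{n}$ for small $\delta$ and large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{invert}]
By (\ref{norm}) we may restrict to the event
$\|A\|_\op \leq C\sqrt{n}$.

1. By the slicing theorem of Klartag and Lehec \cite{KL}, an isotropic
log-concave density in $\RR^n$ is bounded by $C^n$. Hence
$\PP \{ |Ax| \leq 2t\sqrt{n} \} \leq (Ct)^n$ for every unit vector $x$.
The unit vectors with at most $n - \epsilon N$ non-zero coordinates
admit a $(t/C)$-net of cardinality at most
$2^N (C/t)^{n - \epsilon N}$. So the statement fails with probability at
most $C^N t^{\epsilon N}$, which tends to zero if $t$ is small.

2. Let $(\theta, \tau)$ be a unit vector in $\RR^n \times \RR$, and
$W_j = \la X_j, \theta \ra + \tau$. For $\theta \neq 0$, the density of
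$\la X, \theta \ra$ at a point $y$ is at most
$C |\theta|^{-1} e^{-c|y|/|\theta|}$. Considering separately
$|\theta| \geq 1/2$ and $|\theta| < 1/2$, we see that
$\PP \{ |W_j| \leq t \} \leq Ct$ for all $t > 0$. Thus
$\EE e^{-|W_j|/t} \leq Ct$, and
\[ \PP \Bigl\{ \sum_{j \in I} |W_j| \leq 2tN \Bigr\}
   \leq e^{2N} (Ct)^{|I|} \, . \]
The sum is a $CN$-Lipschitz function of $(\theta, \tau)$. Take a union
bound over $I$ and over a $(t/C)$-net of the sphere, of cardinality at
most $(C/t)^{n+1}$. Outside an event of probability
$C^N t^{\epsilon N - 1}$, the sum is at least $tN$ for all $I$ and all
unit vectors $(\theta, \tau)$.

This sum is the support function of the image of $[-1, 1]^I$ under the
map $z \mapsto (Az, \sum z_j)$. The image therefore contains the ball of
radius $tN$, as required.
\end{proof}

\end{document}
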